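\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\RW}{P^{\wedge}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Approximate counting for linear matroid parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We approximate the sum of squared determinants over the solutions of a linear matroid parity problem, in time polynomial in the input size and in a basis-free parameter $\kappa$. This parameter is at most $2$ for linear matroid intersection. It is polynomial under the Jerrum--Sinclair condition, and after a small random perturbation of any instance. The main tools are a sharp spectral gap bound for determinantal distributions on pairs, and a norm inequality for products of multiaffine polynomials.
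\end{abstract}

\maketitle

\section{Introduction}

Let $(a_1,b_1),\dots,(a_m,b_m)$ be pairs of vectors in $\C^n$, where $n=2r$. For $S\subseteq[m]$, let $V_S$ be the matrix with columns $a_e,b_e$ for $e\in S$. We call $S$ a \emph{parity base} if these columns form a basis. We study the partition function
\[
  Z:=\sum_{\abs{S}=r}\abs{\det V_S}^2 .
\]
If all the determinants are $0$ or $\pm1$, then $Z$ is the number of parity bases. For example, replacing each edge $uv$ of a graph by the pair $(\mathbf 1_u,\mathbf 1_v)$ makes $Z$ the number of perfect matchings. Replacing each edge $uvw$ of a $3$-uniform hypergraph by $(\mathbf 1_u-\mathbf 1_v,\mathbf 1_u-\mathbf 1_w)$, with one coordinate deleted, makes $Z$ the number of spanning hypertrees \citep{CMSS08,GdM11}. If the $a_e$ and the $b_e$ lie in two complementary subspaces, we have an instance of matroid \emph{intersection}. Permanents and mixed discriminants are of this kind.

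A parity base can be found in polynomial time \citep{Lov81}, although the same problem needs exponentially many queries for matroids given by an oracle \citep{Lov81,JK82}. Counting is less well understood. The bases of one matroid can be sampled by an exchange walk \citep{ALOV19}. \citet{CGM21} determined the mixing time of this walk and asked about two matroids. Fully polynomial-time randomised approximation schemes (FPRAS) have now been found for common bases \citep{CL26,OAI26a}, and for perfect matchings in general graphs \citep{OAI26b}. Linear matroid parity is the classical common generalisation of matching and linear matroid intersection, and neither result applies to it.

Our running time depends on one parameter. Let $X$ be the set of the $2m$ \emph{elements} $e^+,e^-$ with $e\in[m]$, and put $v_{e^+}=a_e$ and $v_{e^-}=b_e$. Write $x'$ for the element paired with $x$. If $Z>0$, define
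\[
  Z(x,z):=\sum_{\abs{S}=r-1}\abs{\det(V_S,v_x,v_z)}^2,
  \qquad
  \kappa:=\max\Big\{1,\ \max_{x,z\in X}\frac{\sqrt{Z(x,z)\,Z(x',z')}}{Z}\Big\}.
\]
The value of $\kappa$ does not depend on the basis of $\C^n$.

\begin{theorem}\label{thm:main}
There is a randomised algorithm that takes pairs of vectors in $\mathbb Q(\mathrm i)^n$ with $Z>0$, a number $K\ge\kappa$, and $0<\eps<1$, and estimates $Z$ within a factor $1\pm\eps$ with probability at least $3/4$. Its running time is polynomial in the input size, $K$ and $1/\eps$. In such time one can also sample from the distribution $\abs{\det V_S}^2/Z$ with total variation error $\eps$.
\end{theorem}

We show in Proposition~\ref{prop:kappa} that $\kappa\le2$ for every intersection instance, and that $\kappa$ is bounded by the ratio of near-perfect to perfect solutions. Thus a single algorithm covers the permanent \citep{JSV04}, mixed discriminants \citep{CL26}, and the graphs treated by \citet{JS89}, and it extends the last result from graphs to linear matroid parity. We also show that $\kappa$ is polynomially bounded, with high probability, once an arbitrary instance is perturbed by inverse-polynomial Gaussian noise. Earlier work on counting parity bases includes exact algorithms for the special \emph{Pfaffian} instances \citep{MO22}.

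The main ingredient is a spectral gap bound. Let $L$ be a positive semidefinite matrix indexed by $X$, with operator norm $\norm L$. Let $L_S$ be its principal submatrix on the elements of the pairs in $S$, and consider the distribution
\[
  \mu_L(S)\propto\det L_S,\qquad S\subseteq[m].
\]
This is a determinantal point process conditioned on being a union of pairs. The \emph{up-down walk} $\RW$ adds a uniformly random $e\in[m]$ to $S$, and then resamples $S$ given the set $S\cup\{e\}$.

\begin{theorem}\label{thm:gap}
For every positive semidefinite $L$, the spectral gap of $\RW$ is at least $\dfrac1{2m(1+\norm L^2)}$.
\end{theorem}

The bound is sharp up to a constant factor in both $m$ and $\norm L$. It does not follow from strong log-concavity: Appendix~\ref{sec:SLC} gives strongly log-concave weights for which the walk on pairs is exponentially slow. The canonical paths of \citet{JS89} are not available either, since they switch alternating paths between two solutions, and determinants have no such weight-preserving switch.

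Instead, we view $\det L_S$ as the squared norm of a coefficient of a multiaffine polynomial. After substituting numbers for the variables, the inequality we need becomes elementary linear algebra. To transfer it back to the coefficients, we choose the evaluation points adaptively, depending on the test function. The same idea turns every quadratic identity between multiaffine polynomials into an inequality between their norms (Theorem~\ref{thm:product}). This inequality replaces alternating paths in the rest of the proof.

The lemma that selects the evaluation points is due to \citet{WSHV00}, who used it to distinguish quantum states by local measurements. The linear algebra is the standard theory of free fermions. Our passage from a relaxed distribution to the constrained one, by stochastic gradient descent on external fields, follows \citet{CL26}. For graphs, inequalities similar to those of Section~\ref{sec:exchange} were proved by switching paths \citep{JSV04,OAI26b}.

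Theorem~\ref{thm:main} falls short of an FPRAS for all instances, because $\kappa$ can be exponentially large. In a graph, two matchings counted by $Z(x,z)Z(x',z')$ put the edges $xx'$ and $zz'$ either on one even cycle or on two disjoint odd cycles, and only the second case can make $\kappa$ large. Odd components are also what defeats the Jerrum--Sinclair--Vigoda chain on general graphs \citep{SVW18}. \citet{OAI26b} overcomes this by exchanging whole cycles between two matchings, and we do not know an analogue of that move for determinants. Removing the dependence on $\kappa$ remains open. So does counting with unit weights when the nonzero determinants have different moduli.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:main} states the results in full. We prove the spectral gap bound in Section~\ref{sec:poincare} and the exchange inequalities in Section~\ref{sec:exchange}. Section~\ref{sec:algorithm} gives the algorithm.

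\section{Preliminaries}\label{sec:prelim}

Inner products are conjugate-linear in the first argument. We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$.

\subsection{Markov chains}

Let $P$ be a Markov chain that is reversible with respect to $\mu$. Its Dirichlet form is $\mathcal E_P(f,f)=\frac12\sum_{S,S'}\mu(S)P(S,S')(f(S)-f(S'))^2$. Its \emph{spectral gap} $\gamma$ is the largest number such that $\gamma\Var_\mu f\le\mathcal E_P(f,f)$ for all real $f$; we put $\gamma=1$ if there is only one state. If $P$ has no negative eigenvalues, then
\begin{equation}\label{eqn:mixing}
  \norm{P^t(S,\cdot)-\mu}_{\mathrm{TV}}\le\tfrac12\,\mu(S)^{-1/2}\exp(-\gamma t).
\end{equation}
See \citet[Chapter 12]{LP17}.

\subsection{Exterior algebra}

Give the exterior algebra $\bigwedge\C^n$ its usual inner product, so that $\norm{u_1\wedge\dots\wedge u_k}^2$ is the Gram determinant of $u_1,\dots,u_k$. For $u\in\C^n$, let $\epsilon_u$ be the operator $\xi\mapsto u\wedge\xi$. Let $\iota_i$ be the adjoint of $\epsilon_{\mathbf 1_i}$. It is the graded derivation with $\iota_iu=u(i)$. With the notation $\{A,B\}=AB+BA$, we have
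\begin{equation}\label{eqn:CAR}
  \{\epsilon_u,\epsilon_v\}=0,\qquad\{\epsilon_u,\epsilon_v^*\}=\inner{v,u}.
\end{equation}
In particular $\norm{u\wedge\xi}\le\norm u\norm\xi$. If $\xi$ has degree $k$, then $\sum_i\norm{\iota_i\xi}^2=k\norm\xi^2$.

Forms of even degree commute, so $\exp\omega=\sum_k\omega^{k}/k!$ is defined and invertible for every $2$-form $\omega$. The following fact is standard.

\begin{lemma}\label{lem:fermion}
Let $\omega$ be a $2$-form, and let $c_i=\iota_i-\epsilon_{\iota_i\omega}$. Then for every $\varphi\in\bigwedge\C^n$,
\[
  \operatorname{dist}(\varphi,\C\exp\omega)^2\le\sum_{i=1}^n\norm{c_i\varphi}^2 .
\]
\end{lemma}
\begin{proof}
The Leibniz rule gives $c_i(\exp\omega\wedge\xi)=\exp\omega\wedge\iota_i\xi$. Hence $\{c_i,c_j\}=0$, and the common kernel of the $c_i$ is $\C\exp\omega$. By \eqref{eqn:CAR},
\[
  \{c_i,c_j^*\}=\delta_{ij}+\inner{\iota_j\omega,\iota_i\omega}.
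\]
The right side is a Hermitian matrix with eigenvalues $\gamma_i\ge1$. Replacing $(c_1,\dots,c_n)$ by a unitary linear combination changes neither $\sum_ic_i^*c_i$ nor the common kernel, so we may assume that $\{c_i,c_j^*\}=\gamma_i\delta_{ij}$. The operators $c_i^*c_i/\gamma_i$ are then commuting orthogonal projections. Their sum is at least $1$ on the orthogonal complement of their common kernel.
\end{proof}

Throughout, $\omega_e:=a_e\wedge b_e$ and $\omega_S:=\bigwedge_{e\in S}\omega_e$. Since $\omega_e\wedge\omega_e=0$, for $g\in\C^m$ we have
\begin{equation}\label{eqn:exp}
  \sum_{S\subseteq[m]}g^S\omega_S=\exp\omega(g),\qquad\text{where }\ \omega(g):=\sum_eg_e\omega_e\ \text{ and }\ g^S:=\prod_{e\in S}g_e .
\end{equation}

\subsection{Multiaffine polynomials}

Let $\Phi=\sum_{S\subseteq[m]}\Phi_Sg^S$ and $\Psi=\sum_{S\subseteq[m]}\Psi_Sg^S$ have coefficients in a finite-dimensional Hilbert space. Put $\inner{\Phi,\Psi}:=\sum_S\inner{\Phi_S,\Psi_S}$, and let $\norm\Phi$ be the corresponding norm.

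A \emph{point} is a tuple $s=(s_1,\dots,s_m)$ of unit vectors $s_e=(s_{e0},s_{e1})\in\C^2$. The value of $\Phi$ at $s$ is
\[
  \Phi[s]:=\sum_S\Phi_S\prod_{e\in S}s_{e1}\prod_{e\notin S}s_{e0}.
\]
We call $s$ \emph{finite} if $s_{e0}\neq0$ for all $e$. Finite points are dense, and they satisfy
\begin{equation}\label{eqn:finite}
  \Phi[s]=\Big(\prod_es_{e0}\Big)\Phi(g),\qquad\text{where }g_e=s_{e1}/s_{e0}.
\end{equation}

An \emph{adaptive basis} is a set $\mathcal B$ of $2^m$ points, built recursively. We choose an orthonormal basis of $\C^2$ for the first variable. Then, separately for each of its two vectors, we choose an adaptive basis for the remaining variables. Each step is a unitary change of coefficients, so
\begin{equation}\label{eqn:parseval}
  \sum_{s\in\mathcal B}\norm{\Phi[s]}^2=\norm\Phi^2\qquad\text{for every multiaffine }\Phi.
\end{equation}

\begin{lemma}[\citealp{WSHV00}]\label{lem:adaptive}
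If $\inner{\Phi,\Psi}=0$, then there is an adaptive basis $\mathcal B$ such that $\inner{\Phi[s],\Psi[s]}=0$ for all $s\in\mathcal B$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $\Phi=\Phi^0+g_1\Phi^1$ and $\Psi=\Psi^0+g_1\Psi^1$. The $2\times2$ matrix $A_{ij}=\inner{\Phi^i,\Psi^j}$ has trace zero, and
\[
  \inner{u_0\Phi^0+u_1\Phi^1,\ u_0\Psi^0+u_1\Psi^1}=u^*Au .
\]
The numerical range of $A$ is convex by the Toeplitz--Hausdorff theorem, and it contains $A_{00}$ and $A_{11}=-A_{00}$. So $u^*Au=0$ for some unit vector $u$. As the trace is zero, the same holds for a unit vector orthogonal to $u$. Apply the induction hypothesis for each of these two vectors.
\end{proof}

\section{Main results}\label{sec:main}

Fix a positive semidefinite $L$. Write $w(S)=\det L_S$, $W=\sum_Sw(S)$ and $\mu=w/W$. From a state $S$, the walk $\RW$ picks $e\in[m]$ uniformly and forms $T=S+e$. It then moves to $S'$ with probability proportional to
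\[
  \begin{cases}
    \abs T\,w(T)&\text{if }S'=T;\\
    w(S')&\text{if }S'\subset T\text{ and }\abs{S'}=\abs T-1;\\
    0&\text{otherwise.}
  \end{cases}
\]
This is the conditional law of $S$ given $T$ when $S\sim\mu$. Hence $\RW$ is reversible and has no negative eigenvalues, and
\[
  \mathcal E_{\RW}(f,f)=\Ex\Var(f(S)\mid T)=\min_h\ \frac1m\sum_{e=1}^m\Ex_{S\sim\mu}\big(f(S)-h(S+e)\big)^2 .
\]
Theorem~\ref{thm:gap} is therefore equivalent to the following inequality.

\begin{theorem}\label{thm:poincare}
For all $f,h:2^{[m]}\to\R$,
\[
  \Var_\mu f\le2\,(1+\norm L^2)\sum_{e=1}^m\Ex_{S\sim\mu}\big(f(S)-h(S+e)\big)^2 .
\]
\end{theorem}

To see that the bound is sharp, take the pairs $(t\mathbf 1_u,t\mathbf 1_v)$ for the edges $uv$ of a $4$-cycle, together with $m-4$ pairs of zero vectors. Their Gram matrix has norm $2t^2$. Each of the two perfect matchings has probability less than $1/2$, and the walk leaves it with probability $2/(m(1+t^4))$. So the gap is at most $16/(m(1+\norm L^2))$.

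\begin{corollary}\label{cor:soft}
Suppose that we can evaluate $w$ and know a bound $\ell\ge\norm L$. Then we can sample from $\mu$ with total variation error $\delta$ in time polynomial in $m$, $\ell$ and $\log(1/\delta)$. We can estimate $W$ within a factor $1\pm\eps$, with probability $1-\delta$, in time polynomial in these quantities and $1/\eps$.
\end{corollary}
\begin{proof}
Since $L$ is the Gram matrix of vectors of squared length at most $\ell$, we have $w(S+e)\le\ell^2w(S)$ for $e\notin S$. Thus $\mu(\emptyset)\ge(1+\ell^2)^{-m}$, and the first claim follows from \eqref{eqn:mixing}. Let $W_j=\sum_{S\subseteq[j]}w(S)$. The ratio $W_{j-1}/W_j$ is the probability that $j\notin S$ in the instance formed by the first $j$ pairs. It is at least $(1+\ell^2)^{-1}$, and the matrix of that instance has norm at most $\ell$. So we can estimate the $m$ ratios by sampling and multiply them, as in \citet{JVV86}.
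\end{proof}

Our second tool concerns arbitrary multiaffine polynomials.

\begin{theorem}\label{thm:product}
If $p,q,p_1,q_1,\dots,p_k,q_k\in\C[g_1,\dots,g_m]$ are multiaffine and $pq=\sum_jp_jq_j$, then
\[
  \norm p\,\norm q\le\sum_{j=1}^k\norm{p_j}\,\norm{q_j}.
\]
\end{theorem}

Equality holds for $(1+g)(1-g)=1\cdot1-g\cdot g$. The identity $(1+g+\dots+g^{d-1})(1-g)=1-g^d$ shows that the degree assumption is needed.

Finally, we record three cases in which $\kappa$ is small. Let $Z_{r-1}=\sum_{\abs S=r-1}\norm{\omega_S}^2$. For a graph, this is the number of near-perfect matchings.

\begin{proposition}\label{prop:kappa}
The following hold, where in \textup{(1)} and \textup{(2)} we assume that $Z>0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\C^n=H_+\oplus H_-$, with $a_e\in H_+$ and $b_e\in H_-$ for all $e$, then $\kappa\le2$.
\item If $\norm{v_x}\le R$ for all $x$, then $\kappa\le\max\{1,R^4Z_{r-1}/Z\}$.
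\item Let $m\ge r$ and $0<\sigma,\delta<1$. Start from any $2m$ vectors of length at most $1$, and add an independent complex Gaussian of variance $\sigma^2$ to each coordinate. With probability at least $1-\delta$, we have $Z>0$ and $\kappa\le\operatorname{poly}(m,1/\sigma,1/\delta)$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:product} and Proposition~\ref{prop:kappa} are proved in Section~\ref{sec:exchange}.

\section{The Poincar\'e inequality}\label{sec:poincare}

In this section we prove Theorem~\ref{thm:poincare}. Both sides of the inequality are continuous in $L$, so we assume that $L$ is positive definite. Then $L$ is the Gram matrix of a basis $(v_x)_{x\in X}$ of $\C^{2m}$. The forms $\omega_S$ are linearly independent, and $w(S)=\norm{\omega_S}^2$. Subtracting a constant from both $f$ and $h$, we also assume that $\Ex_\mu f=0$.

For a coordinate $i$ and a set $T\subseteq[m]$, define
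\begin{equation}\label{eqn:D}
  D_{i,T}:=f(T)\,\iota_i\omega_T-\sum_{e\in T}f(T-e)\,(\iota_i\omega_e)\wedge\omega_{T-e}.
\end{equation}
These forms involve $f$ only at $T$ and its lower neighbours. The key lemma says that they control the variance.

\begin{lemma}\label{lem:key}
$W\Var_\mu f\le\sum_T\sum_i\norm{D_{i,T}}^2$.
\end{lemma}
\begin{proof}
Consider the multiaffine polynomials
\[
  \Psi=\sum_S\omega_S\,g^S,\qquad\Phi=\sum_Sf(S)\,\omega_S\,g^S,\qquad D_i=\sum_TD_{i,T}\,g^T .
\]
We have $\inner{\Phi,\Psi}=W\,\Ex_\mu f=0$ and $\norm\Phi^2=W\Var_\mu f$.

Fix $g\in\C^m$, and let $c_i$ be the operators of Lemma~\ref{lem:fermion} for the $2$-form $\omega(g)$. Then
\[
  c_i\Phi(g)=\sum_Sf(S)\,g^S\,\iota_i\omega_S-\sum_S\sum_ef(S)\,g_eg^S\,(\iota_i\omega_e)\wedge\omega_S .
\]
The vector $\iota_i\omega_e$ lies in the span of $a_e$ and $b_e$, so the terms with $e\in S$ vanish. Therefore $c_i\Phi(g)=D_i(g)$. By \eqref{eqn:exp}, \eqref{eqn:finite} and Lemma~\ref{lem:fermion}, every finite point $s$ satisfies
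\begin{equation}\label{eqn:pointwise}
  \operatorname{dist}(\Phi[s],\C\Psi[s])^2\le\sum_i\norm{D_i[s]}^2 .
\end{equation}
As the $\omega_S$ are linearly independent, $\Psi[s]\ne0$ at every point $s$. So both sides of \eqref{eqn:pointwise} are continuous in $s$, and the inequality holds at all points.

Let $\mathcal B$ be the adaptive basis given by Lemma~\ref{lem:adaptive}. For $s\in\mathcal B$, the left side of \eqref{eqn:pointwise} equals $\norm{\Phi[s]}^2$. Summing over $\mathcal B$, and applying \eqref{eqn:parseval} to $\Phi$ and to each $D_i$, gives $\norm\Phi^2\le\sum_i\norm{D_i}^2$.
\end{proof}

\begin{remark}
The basis $\mathcal B$ depends on $f$ and may be hard to compute. It appears only in the analysis, and it drops out because the $D_i$ are multiaffine.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Fix $T$. Put $\Delta=f(T)-h(T)$, and $\Delta_e=h(T)-f(T-e)$ for $e\in T$. The Leibniz rule gives $\iota_i\omega_T=\sum_{e\in T}(\iota_i\omega_e)\wedge\omega_{T-e}$. So \eqref{eqn:D} can be written as $D_{i,T}=A_i+B_i$, where
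\[
  A_i=\Delta\,\iota_i\omega_T,\qquad B_i=\sum_{e\in T}\Delta_e\,\big(a_e(i)\,b_e-b_e(i)\,a_e\big)\wedge\omega_{T-e}.
\]
Since $\omega_T$ has degree $2\abs T$, we have $\sum_i\norm{A_i}^2=2\abs Tw(T)\Delta^2$.

Next, $B_i=\sum_xv_x(i)\,\xi_x$, where $\xi_{e^\pm}=\pm\Delta_e\,v_{e^\mp}\wedge\omega_{T-e}$ for $e\in T$, and $\xi_{e^\pm}=0$ otherwise. Using $\norm{v_x}^2\le\norm L$, we get
\[
  \sum_i\norm{B_i}^2=\sum_{x,z}L_{xz}\inner{\xi_x,\xi_z}\le\norm L\sum_x\norm{\xi_x}^2\le2\norm L^2\sum_{e\in T}w(T-e)\Delta_e^2 .
\]
By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
  \sum_i\norm{D_{i,T}}^2
  &\le2(1+\norm L^2)\Big(\abs Tw(T)\Delta^2+\sum_{e\in T}w(T-e)\Delta_e^2\Big)\\
  &=2(1+\norm L^2)\sum_{(S,e):\,S+e=T}w(S)\big(f(S)-h(T)\big)^2 .
\end{align*}
Sum over $T$ and apply Lemma~\ref{lem:key}.
\end{proof}

\section{Exchange inequalities}\label{sec:exchange}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
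We may assume that $\norm p=\norm q=1$. The $\C^2$-valued polynomials $(p,q)$ and $(p,-q)$ are orthogonal. So Lemma~\ref{lem:adaptive} gives an adaptive basis $\mathcal B$ with $\abs{p[s]}=\abs{q[s]}$ for all $s\in\mathcal B$. The identity $p[s]q[s]=\sum_jp_j[s]q_j[s]$ holds at finite points by \eqref{eqn:finite}, and hence at all points. By \eqref{eqn:parseval} and the Cauchy--Schwarz inequality,
\[
  1=\sum_{s\in\mathcal B}\abs{p[s]\,q[s]}\le\sum_j\sum_{s\in\mathcal B}\abs{p_j[s]}\,\abs{q_j[s]}\le\sum_j\norm{p_j}\norm{q_j}.\qedhere
\]
\end{proof}

We now return to pairs in $\C^{2r}$ with $Z>0$. For a sequence $U=(x_1,\dots,x_{2k})$ of elements, repetitions allowed, let $V_U$ have columns $v_{x_1},\dots,v_{x_{2k}}$. Define
\[
  p_U(g):=\sum_{\abs S=r-k}\det(V_S,V_U)\,g^S,\qquad N(U):=\frac{\norm{p_U}}{\norm{p_\emptyset}} .
\]
The number $N(U)$ does not depend on the order of $U$. We have $\norm{p_\emptyset}^2=Z$ and $N(x,z)^2=Z(x,z)/Z$, so
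\begin{equation}\label{eqn:kappa}
  N(x,z)\,N(x',z')\le\kappa .
\end{equation}
Appending $e^+,e^-$ to $U$ turns $p_U$ into $\partial p_U/\partial g_e$. Hence
\begin{equation}\label{eqn:mate}
  N(U,x,x')\le N(U),\qquad\text{and in particular}\qquad N(x,x')\le1 .
\end{equation}

\begin{lemma}\label{lem:exchange}
For every set $U\subseteq X$ of even size and every $x\in U$,
\begin{equation}\label{eqn:many}
  N(U)\le\sum_{z\in U-x}N(x,z)\,N(U-x-z).
\end{equation}
For all $u,x,z\in X$,
\begin{equation}\label{eqn:flip}
  N(u,x)\,N(x',z)\le N(u,x')\,N(x,z)+2N(u,z).
\end{equation}
\end{lemma}
\begin{proof}
We first recall Wick's identity. For a sequence $U=(x_1,\dots,x_{2k})$, let $U_j$ be $U$ without its first and $j$th entries. Then
\begin{equation}\label{eqn:wick}
  p_\emptyset\,p_U=\sum_{j=2}^{2k}(-1)^j\,p_{(x_1,x_j)}\,p_{U_j}.
\end{equation}
It is enough to check this when $p_\emptyset(g)\ne0$. By \eqref{eqn:exp}, $p_U(g)$ is the top-degree coefficient of $\exp\omega(g)\wedge v_{x_1}\wedge\dots\wedge v_{x_{2k}}$. In particular $\omega(g)$ is nondegenerate, so some linear combination $\iota$ of the $\iota_i$ satisfies $\iota\omega(g)=v_{x_1}$. The form $\iota(\exp\omega(g)\wedge v_{x_2}\wedge\dots\wedge v_{x_{2k}})$ has no top-degree part. Expanding it by the Leibniz rule gives
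\[
  p_U(g)=-\sum_{j=2}^{2k}(-1)^j(\iota v_{x_j})\,p_{U_j}(g).
\]
The case $k=1$ says that $p_{(x_1,x_j)}(g)=-(\iota v_{x_j})\,p_\emptyset(g)$, and \eqref{eqn:wick} follows.

Theorem~\ref{thm:product} applied to \eqref{eqn:wick} gives \eqref{eqn:many}. For \eqref{eqn:flip}, take $U=(u,x,x',z)$ and solve \eqref{eqn:wick} for the term $p_{(u,x)}p_{(x',z)}$. Theorem~\ref{thm:product} then gives
\[
  N(u,x)N(x',z)\le N(u,x')N(x,z)+N(u,z)N(x,x')+N(u,z,x,x').
\]
Each of the last two terms is at most $N(u,z)$, by \eqref{eqn:mate}.
\end{proof}

The parameter $\kappa$ bounds products of two values of $N$. Using \eqref{eqn:flip}, we extend this bound to products around longer cycles. From now on, fix an integer $c$ with
\begin{equation}\label{eqn:c}
  c\ge8m\qquad\text{and}\qquad c^2\ge2\kappa .
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $1\le k\le2m$ and $x_1,\dots,x_k\in X$, and put $x_{k+1}=x_1$. Then $\prod_{i=1}^kN(x_i',x_{i+1})\le c^k$.
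\end{lemma}
\begin{proof}
Call this product the \emph{weight} of the cyclic sequence. We use induction on $k$. The case $k=1$ is \eqref{eqn:mate}.

Let $k\ge2$, and consider any entry $x$ of any cyclic sequence of length $k$. By \eqref{eqn:flip}, the weight is at most the weight after replacing $x$ by $x'$, plus twice the weight after deleting $x$. By induction, the replacement therefore lowers the weight by at most $2c^{k-1}$.

Let $A$ and $A'$ be the weights of $(x_1,\dots,x_k)$ and $(x_1',\dots,x_k')$. Replacing the entries one at a time gives $A'\ge A-2kc^{k-1}\ge A-c^k/2$. On the other hand, $AA'\le\kappa^k$ by \eqref{eqn:kappa}. If $A>c^k$, then $A'\ge A/2$, and so $A^2\le2\kappa^k\le c^{2k}$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:potential}
Let $N_{\max}=\max\{1,\max_{x,z}N(x,z)\}$. There are real numbers $\theta_x$, with $\theta_{x'}=-\theta_x$ and $\abs{\theta_x}\le2m\log N_{\max}$, such that
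\[
  \exp(\theta_x+\theta_z)\,N(x,z)^2\le c^2\qquad\text{for all }x,z\in X.
\]
\end{corollary}
\begin{proof}
In the complete digraph on $X$ with loops, give the arc $x\to z$ the weight $N(x',z)/c$. Let $\phi(x)$ be the supremum of the products of weights along walks from $x$, including the empty walk. By Lemma~\ref{lem:cycle}, erasing a simple cycle from a walk does not decrease its product. So $1\le\phi(x)\le N_{\max}^{2m}$.

Considering walks from $x'$ whose first step is to $z$, we get $N(x,z)\le c\,\phi(x')/\phi(z)$. By symmetry, $N(x,z)\le c\,\phi(z')/\phi(x)$. Multiply these two inequalities, and take $\theta_x=\log(\phi(x)/\phi(x'))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
For (1), $Z>0$ forces both subspaces to have dimension $r$. So $N(x,z)=0$ when $x$ and $z$ have the same sign. When they have opposite signs, \eqref{eqn:flip} and \eqref{eqn:mate} give
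\[
  N(z,x)N(x',z')\le N(z,x')N(x,z')+2N(z,z')\le0+2 .
\]

Part (2) follows from $\norm{\omega_S\wedge v_x\wedge v_z}\le R^2\norm{\omega_S}$.

For (3), let $t=\delta/(8m)$. Fix $e$ and condition on all the other pairs. Let $S$ be a set of size $r-1$ with $e\notin S$ and $\omega_S\ne0$. Then $\norm{\omega_{S+e}}=\norm{\omega_S}\,\norm{\Pi a_e\wedge\Pi b_e}$, where $\Pi$ projects onto the plane orthogonal to the columns of $V_S$. A complex Gaussian of variance $\sigma^2$, with any mean, has squared modulus below $\sigma^2t$ with probability at most $t$. Apply this to one coordinate of $\Pi a_e$, and then to the component of $\Pi b_e$ orthogonal to $\Pi a_e$. We find that
\[
  \norm{\omega_{S+e}}^2\ge\sigma^4t^2\norm{\omega_S}^2
\]
with probability at least $1-2t$. By Markov's inequality, with probability at least $1-4t$ the sets $S$ for which this fails carry at most half of the weight $\sum_{\abs S=r-1,\,e\notin S}\norm{\omega_S}^2$. In that case $Z$ is at least $\sigma^4t^2/2$ times this sum.

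Every set of size $r-1$ misses some $e$. So $Z_{r-1}\le2mZ/(\sigma^4t^2)$ with probability at least $1-\delta/2$. Also $Z>0$ almost surely, and $\sum_x\norm{v_x}^2\le12m^2/\delta$ with probability at least $1-\delta/2$. Now apply (2).
\end{proof}

\section{Counting parity bases}\label{sec:algorithm}

We relax the problem by allowing a basis to contain a set $U$ of single elements, at a price. Let $c$ satisfy \eqref{eqn:c}; given $K\ge\kappa$, we can take $c=8m\lceil K\rceil$. Put $\lambda=1/(4mc)$. For $\theta\in\R^m$, give the elements the weights $y_{e^\pm}=\lambda\exp(\pm\theta_e)$. Define a distribution on pairs $(S,U)$, with $S\subseteq[m]$, $U\subseteq X$ and $2\abs S+\abs U=n$, by
\[
  \pi_\theta(S,U):=\frac{y^U\abs{\det(V_S,V_U)}^2}{\Xi(\theta)},\qquad\text{where }\ \Xi(\theta)=Z\sum_{\abs U\text{ even}}y^UN(U)^2 .
\]
For every $\theta$, the event $U=\emptyset$ has probability $Z/\Xi(\theta)$, and conditioned on it $S$ has the target distribution $\abs{\det V_S}^2/Z$. We show that $\pi_\theta$ is easy to sample for every $\theta$, and that this event is likely for some $\theta$.

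\begin{lemma}\label{lem:sample}
Suppose that the weights $y_x$ are rational. We can sample from $\pi_\theta$ with total variation error $\delta$, and estimate $\Xi(\theta)$ within a factor $1\pm\eps$ with probability $1-\delta$. The time needed is polynomial in $c$, $1/\eps$, $\log(1/\delta)$, and the sizes of the input and of $y$.
\end{lemma}
\begin{proof}
The matrix $M=\sum_xy_xv_xv_x^*$ is positive definite, since $Z>0$. The vectors $\tilde v_x=M^{-1/2}v_x$ satisfy $\sum_xy_x\tilde v_x\tilde v_x^*=I$. Project them onto the orthogonal complement of the columns of $M^{-1/2}V_S$ and apply the Cauchy--Binet formula. This gives
\[
  \sum_Uy^U\abs{\det(V_S,V_U)}^2=\det M\cdot\det(V_S^*M^{-1}V_S).
\]
Let $L$ be the Gram matrix of the vectors $\sqrt{y_x/\lambda}\,\tilde v_x$. Their outer products sum to $I/\lambda$, so $\norm L=1/\lambda$. The two scale factors in each pair have product $1$, so $\det L_S=\det(V_S^*M^{-1}V_S)$, which we can compute exactly.

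Thus the marginal distribution of $S$ is $\mu_L$, and $\Xi(\theta)=\det M\cdot\sum_S\det L_S$. Corollary~\ref{cor:soft} applies with $\ell=4mc$. Given $S$, the set $U$ has a determinantal distribution. It can be sampled one element at a time, as all conditional probabilities are ratios of determinants.
\end{proof}

Every nonzero minor of the input has modulus between $2^{-\beta}$ and $2^{\beta}$, where $\beta$ is polynomial in the input size. So we can compute an integer $B\ge\max\{1,2m\log N_{\max}\}$ that is polynomially bounded in the input size.

\begin{lemma}\label{lem:good}
There is $\theta^*\in[-B,B]^m$ with $\Xi(\theta^*)\le\frac43Z$.
\end{lemma}
\begin{proof}
Take $\theta^*_e=\theta_{e^+}$ from Corollary~\ref{cor:potential}. Put $t_U=\sqrt{y^U}\,N(U)$ and $s_k=\sum_{\abs U=2k}t_U^2$. Then
\[
  s_0=1\qquad\text{and}\qquad s_1\le\binom{2m}2\lambda^2c^2\le\frac18 .
\]
For $\abs U=2k\ge2$, averaging \eqref{eqn:many} over $x\in U$ gives $t_U\le\frac1k\sum_{\{x,z\}\subseteq U}t_{\{x,z\}}\,t_{U-x-z}$. The sum has fewer than $2k^2$ terms, so by the Cauchy--Schwarz inequality,
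\[
  t_U^2\le2\sum_{\{x,z\}\subseteq U}t_{\{x,z\}}^2\,t_{U-x-z}^2 .
\]
Summing over $U$ gives $s_k\le2s_1s_{k-1}\le s_{k-1}/4$. Hence $\Xi(\theta^*)/Z=\sum_ks_k\le4/3$.
\end{proof}

It remains to find suitable weights. The rule is that an element which appears in $U$ has its weight lowered, and its partner has its weight raised.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm draws polynomially many samples. By Lemma~\ref{lem:sample} their total error can be made smaller than $\eps/100$, so we analyse it with exact samples.

Let $\alpha=\log(1+\frac1{2m})$, so that $\frac1{3m}\le\alpha\le\frac1{2m}$, and let $J=6m^2B^2$. Start from $\theta^0=0$. For $0\le j<J$, draw $(S^j,U^j)$ from $\pi_{\theta^j}$ and set
\[
  \theta^{j+1}=\theta^j-\alpha\,d(U^j),\qquad\text{where }\ d_e(U)=\mathbf 1[e^+\in U]-\mathbf 1[e^-\in U].
\]
Each weight that occurs is $\lambda(1+\frac1{2m})^i$ for an integer $i$ with $\abs i\le J$. It is therefore rational and of polynomial size.

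The function $F(\theta)=\log(\Xi(\theta)/Z)$ is nonnegative and convex, and $\nabla F(\theta)=\Ex_{\pi_\theta}d(U)$. Since $\norm{d(U)}^2\le m$, convexity gives
\[
  \Ex\norm{\theta^{j+1}-\theta^*}^2\le\Ex\norm{\theta^j-\theta^*}^2-2\alpha\big(\Ex F(\theta^j)-F(\theta^*)\big)+\alpha^2m .
\]
Summing over $j$ and using Lemma~\ref{lem:good}, we obtain
\begin{equation}\label{eqn:regret}
  \frac1J\sum_{j<J}\Ex F(\theta^j)\le\log\frac43+\frac{mB^2}{2\alpha J}+\frac{\alpha m}2\le\log\frac43+\frac14+\frac14<1 .
\end{equation}

To sample, output the first $S^j$ with $U^j=\emptyset$. If there is one, it has the target distribution. By Jensen's inequality and \eqref{eqn:regret}, the average over $j$ of $\Pr(U^j=\emptyset)=\Ex\exp(-F(\theta^j))$ is at least $\exp(-1)$. So $O(\log(2/\eps))$ independent runs suffice.

To count, let $\rho_j=Z/\Xi(\theta^j)$. By \eqref{eqn:regret} and Markov's inequality, $\max_j\rho_j\ge\exp(-10)$ with probability at least $9/10$. Using fresh samples, estimate all the $\rho_j$ within an additive error of $\eps\exp(-10)/10$, with probability at least $0.99$. Choose the index $j$ with the largest estimate $\hat\rho_j$. This estimate has relative error at most $\eps/8$. Use Lemma~\ref{lem:sample} to estimate $\Xi(\theta^j)$ with relative error $\eps/3$, with probability at least $0.99$, and output the product of the two estimates.
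\end{proof}

\begin{remark}
This relaxation cannot avoid $\kappa$. Suppose that $\kappa>1$ is attained at $x,z$. The terms $U=\{x,z\}$ and $U=\{x',z'\}$ alone show that $\Xi(\theta)\ge2\lambda^2\kappa Z$ for every $\theta$. So $\norm L^2=\lambda^{-2}$ must have order at least $\kappa$ for parity bases to have constant probability.
\end{remark}

\appendix
\section{Strong log-concavity is not enough}\label{sec:SLC}

Determinantal distributions are strongly log-concave, and this property suffices for sampling the bases of one matroid \citep{ALOV19,CGM21}. We show that it does not suffice for pairs. Give $A\subseteq X$ the weight $(2m-\abs A)!\,\beta^{\abs A}$, where $\beta^2=3m^2/4$. The generating polynomial is
\[
  \sum_{A\subseteq X}(2m-\abs A)!\,\beta^{\abs A}z^A=\int_0^\infty\prod_{x\in X}(s+\beta z_x)\,\exp(-s)\,\mathrm ds .
\]
The integrand is log-concave in $(s,z)$ on the positive orthant, so the integral is log-concave in $z$ \citep{Pre73}. Every nonzero partial derivative has the same form with fewer factors. Hence the polynomial is strongly log-concave.

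Adding an element multiplies the weight by at most $m$. For determinantal weights, this would imply that $\norm L\le\operatorname{tr}L\le2m^2$, and Theorem~\ref{thm:gap} would give an inverse-polynomial gap. Here, however, the unions of $k$ pairs have total weight $W_k=\binom mk(2m-2k)!\,\beta^{2k}$, and
\[
  \frac{W_{k+1}}{W_k}=\frac{\beta^2}{2(k+1)(2m-2k-1)}\longrightarrow\frac3{16t(1-t)}\qquad\text{as }m\to\infty\text{ and }k/m\to t\in(0,1).
\]
The limit is less than $1$ for $1/4<t<3/4$, and greater than $1$ for $t>3/4$. So $W_{\lfloor3m/4\rfloor}$ is exponentially smaller than both $W_{\lfloor m/2\rfloor}$ and $W_{\lfloor7m/8\rfloor}$. The up-down walk changes the number of pairs by at most one in each step, so its spectral gap is exponentially small.

\begin{thebibliography}{99}

\bibitem[Anari et~al.(2019)]{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid.
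In \emph{STOC}, 2019.

\bibitem[Caracciolo et~al.(2008)]{CMSS08}
S.~Caracciolo, G.~Masbaum, A.~D. Sokal, and A.~Sportiello.
A randomized polynomial-time algorithm for the spanning hypertree problem on 3-uniform hypergraphs.
arXiv:0812.3593, 2008.

\bibitem[Chen and Liu(2026)]{CL26}
X.~Chen and K.~Liu.
An FPRAS for counting common bases of two matroids.
arXiv:2610.06724, 2026.

\bibitem[Cryan et~al.(2021)]{CGM21}
M.~Cryan, H.~Guo, and G.~Mousa.
Modified log-Sobolev inequalities for strongly log-concave distributions.
\emph{Ann. Probab.}, 49:506--525, 2021.

\bibitem[Goodall and de~Mier(2011)]{GdM11}
A.~Goodall and A.~de~Mier.
Spanning trees of 3-uniform hypergraphs.
\emph{Adv. in Appl. Math.}, 47:840--868, 2011.

\bibitem[Jensen and Korte(1982)]{JK82}
P.~M. Jensen and B.~Korte.
Complexity of matroid property algorithms.
\emph{SIAM J. Comput.}, 11:184--190, 1982.

\bibitem[Jerrum and Sinclair(1989)]{JS89}
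M.~Jerrum and A.~Sinclair.
Approximating the permanent.
\emph{SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem[Jerrum et~al.(2004)]{JSV04}
M.~Jerrum, A.~Sinclair, and E.~Vigoda.
A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries.
\emph{J. ACM}, 51:671--697, 2004.

\bibitem[Jerrum et~al.(1986)]{JVV86}
M.~Jerrum, L.~Valiant, and V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoret. Comput. Sci.}, 43:169--188, 1986.

\bibitem[Levin and Peres(2017)]{LP17}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem[Lov\'asz(1981)]{Lov81}
L.~Lov\'asz.
The matroid matching problem.
In \emph{Algebraic Methods in Graph Theory}, pages 495--517. North-Holland, 1981.

\bibitem[Matoya and Oki(2022)]{MO22}
K.~Matoya and T.~Oki.
Pfaffian pairs and parities: counting on linear matroid intersection and parity problems.
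\emph{SIAM J. Discrete Math.}, 36, 2022.

\bibitem[OpenAI(2026a)]{OAI26a}
OpenAI.
Approximate counting of common bases of two matroids.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[OpenAI(2026b)]{OAI26b}
OpenAI.
A fully polynomial randomized approximation scheme for perfect matchings in general graphs.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Pr\'ekopa(1973)]{Pre73}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem[\v{S}tefankovi\v{c} et~al.(2018)]{SVW18}
D.~\v{S}tefankovi\v{c}, E.~Vigoda, and J.~Wilmes.
On counting perfect matchings in general graphs.
In \emph{LATIN}, 2018.

\bibitem[Walgate et~al.(2000)]{WSHV00}
J.~Walgate, A.~J. Short, L.~Hardy, and V.~Vedral.
Local distinguishability of multipartite orthogonal quantum states.
\emph{Phys. Rev. Lett.}, 85:4972--4975, 2000.

\end{thebibliography}

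\end{document}
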